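\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\SC}{\mathsf C}
\newcommand{\SD}{\mathsf D}
\newcommand{\SG}{\mathsf G}
\newcommand{\SK}{\mathsf K}
\newcommand{\SL}{\mathsf L}
\newcommand{\SM}{\mathsf M}
\newcommand{\ST}{\mathsf T}
\newcommand{\SU}{\mathsf U}
\newcommand{\sd}{\mathsf d}
\newcommand{\ep}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}

\begin{document}
\title{The modular functor of quantized Teichm\"uller theory\\ from wave operators}
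\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Teschner's theorem that the quantized Teichm\"uller spaces
yield a tower of projective unitary representations of the modular groupoids.
The operator which cuts a surface along a curve is constructed from the wave operator
of a Dehn twist. The required compatibilities follow from its uniqueness.
\end{abstract}

\tableofcontents

\part{Introduction}

The quantum theory of Teichm\"uller spaces founded by Chekhov and Fock \cite{CF} and by
Kashaev \cite{Ka1} attaches a Hilbert space $\CH(\Sigma)$ to an oriented surface $\Sigma$ with
boundary and a parameter $b>0$. Its construction uses triangulations. The main theorem of
Teschner's paper \cite[\S17.2]{T} says that it is nevertheless local with respect to pants
decompositions. Schematically, there are unitary operators
\[
\SD(\si):\ \CH(\Sigma)\longrightarrow L^2(\BR_+^N),\qquad\text{where}
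\]
\begin{itemize}
\item[(i)] $\si$ is a marking, that is, a pants decomposition with some extra data,
\item[(ii)] the $N$ variables are the lengths of the curves of $\si$ and of the boundary circles,
\item[(iii)] if $\si$ and $\tau$ differ by an elementary move, then $\SD(\tau)\SD(\si)^{-1}$ is the
operator which represents that move on the small subsurface supporting it.
\end{itemize}
The operators in (iii) therefore generate a \emph{tower} of projective unitary representations of the
modular groupoids. This paper contains a new proof of this theorem.

\section{Motivation}

According to a conjecture of H.~Verlinde \cite{Ve}, $\CH(\Sigma)$ is the space of conformal
blocks of Liouville theory. Locality is what reduces the comparison to a few small surfaces.
The conformal blocks have recently been constructed in \cite{BGKRX}, and one would like a
transparent argument on the Teichm\"uller side as well.

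The proof in \cite{T} defines length operators recursively and checks their invariance move by
move, with part of the computations omitted. Moves which cannot be carried out by flips inside their
support are conjugated into moves which can. This rests on the Moore--Seiberg presentation and on a study
of the complex of admissible markings. Explicit kernels were later given in \cite{TV}.
Kim \cite{Ki} has pointed out that the arguments with unbounded operators need more care, and has
established algebraic versions of the recursion.

The closest recent work is that of Schrader and Shapiro \cite{SS}, who prove the algebraic cutting
conjecture of Fock and Goncharov \cite{FG} for $PGL_{n+1}$. Their theorem concerns algebras of
observables rather than Hilbert spaces. Two of our devices appear there. One is to keep a marked point on
each circle created by a cut. The other is to treat a curve bounding a subsurface without holes by first cutting
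along an auxiliary curve.

\section{Aims}

An operator which diagonalizes a length is determined only up to a unitary commuting with that
length. Our aim is to remove this ambiguity by an asymptotic condition, as one does in scattering
theory \cite{RS}.

Let $\ST$ represent the Dehn twist about a boundary circle, let $s$ be half the sum of the Fock
variables along that circle, and put $\SG=e^{2\pi i s^2}$. Under the powers of $\SG$ certain Fock
variables drift to infinity, where their quantum dilogarithms become trivial. This reflects the familiar
fact that repeated twisting makes the arcs of a triangulation spiral (see e.g.\ \cite{Vo}). The wave operator
\[
\lim_{n\to\infty}\ST^{-n}\SG^n
\]
diagonalizes $\ST$, and its definition does not refer to a special triangulation. Cutting along an interior curve
can be reduced to this case. We obtain canonical cutting operators which commute with each other, and
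property (iii) follows by changing the order of the cuts.

Apart from standard facts about triangulations we use two known results. These are the representation of
the Ptolemy groupoid (Theorem \ref{ptolemy}) and Kashaev's diagonalization of the Dehn twist of an annulus
(Theorem \ref{kashaev}). We do not use the Moore--Seiberg relations, and no identity between
length operators has to be verified.

The theorem is proved for the operators defined in \cite{T}, for all markings, and for \emph{every}
value of the boundary lengths. The last point matters because gluing two boundary circles restricts a family of operators
to a diagonal, which has measure zero.

\section{Overview}

Part II collects the combinatorics. In Part III we let some of the boundary circles carry fixed
lengths, and introduce the wave operators. The central statement there is Proposition \ref{wave}.
Part IV constructs the cutting operators (Theorem \ref{cut}) and deduces the main result
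(Theorem \ref{main}). The only explicit computation of any length, a sequence of five flips in \S\ref{trinion},
serves to identify our operators with those of \cite{T}.

\part{Triangulations of surfaces with holes}

Throughout, $\Sigma$ is a compact oriented surface, each component of which has non-empty boundary and
negative Euler characteristic. Every boundary circle $\be$ carries one marked point $m_\be$.
Homeomorphisms preserve the orientation and the set of marked points. Triangulations have the marked points as
vertices and are taken up to isotopy. They are dual to the fat graphs used in \cite{T}.
Two triangulations are connected by flips which leave their common edges in place \cite{Ha}.

\section{The Fock variables}

\subsection{Flips}

For a triangulation $\Delta$ let $V_\Delta$ be the real vector space with a basis $z_e$ indexed by the inner edges.
We regard $u\in V_\Delta$ as a function on all edges which vanishes on the boundary edges.

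The orientation orders the sides of each triangle cyclically. An inner edge $e$ is the diagonal of a
quadrilateral. Let $Q_+(e)$ be the pair of sides which precede $e$ in their triangles, and $Q_-(e)$ the pair
which follow it. Each is a pair of opposite sides. No edge belongs to both, since identifying adjacent
sides would create an interior vertex. Writing $u(Q)$ for the sum of $u$ over a pair, put
\begin{equation}\label{form}
\ep(u,z_e)=u(Q_+(e))-u(Q_-(e)).
\end{equation}
This is the usual skew form on the Fock variables. It is non-degenerate, because there are no punctures and each
boundary circle has an odd number of marked points \cite[Theorem 14.3]{FST}.

Let the flip $\Delta\to\Delta'$ replace $e$ by $e'$. There are two symplectic maps
$\mu_\pm:V_{\Delta'}\to V_\Delta$,
\begin{equation}\label{mu}
\mu_\pm z_{e'}=-z_e,\qquad \mu_\pm z_f=z_f+\max\{0,\pm\ep(z_f,z_e)\}\,z_e\quad(f\neq e').
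\end{equation}
Equivalently, $u=\mu_\pm u'$ if and only if $u=u'$ on the common edges and
\begin{equation}\label{rule}
u(e)+u'(e')=u(Q_\pm(e)).
\end{equation}

\subsection{Boundary circles}

For any edge $f$ let $n_\be(f)$ be half the number of ends of $f$ at $m_\be$. Counting the corners of the
quadrilateral which lie at $m_\be$ gives
\begin{equation}\label{count}
n_\be(e)+n_\be(e')=n_\be(Q_+(e))=n_\be(Q_-(e)).
\end{equation}
Let $s_\be=\sum_e n_\be(e)z_e$, summed over the inner edges, and let $x_\be(e)=\ep(s_\be,z_e)$.

\begin{lem}\label{signs}
\begin{itemize}
\item[(i)] We have $x_\be(e)=\mp1$ if $\be\in Q_\pm(e)$, and $x_\be(e)=0$ otherwise.
For fixed $e$ the numbers $x_\be(e)$ do not take both signs.
\item[(ii)] We have $\mu_\pm s_\be=s_\be$ whenever $\pm x_\be(e)\geq0$.
\item[(iii)] The vectors $s_\be$ are mutually orthogonal and linearly independent.
\end{itemize}
\end{lem}

\begin{proof}
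The functions $s_\be$ and $n_\be$ differ only on the edge $\be$, where $n_\be=1$. So the formula in (i), and (ii),
follow from \eqref{form}, \eqref{rule} and \eqref{count}. Two boundary circles have no common vertex, so they can only
be opposite sides. This completes (i).

The function $x_\be$ is supported on the two inner sides of the triangle on $\be$, with opposite signs.
These sides have the same end points, whence $\ep(s_\be,s_\gamma)=0$. A relation
$\sum\lambda_\be s_\be=0$ says that $\lambda_\be+\lambda_\gamma=0$ whenever an inner edge joins $m_\be$ to $m_\gamma$.
Each component has more triangles than boundary circles, and hence a triangle with three inner sides.
Thus $\lambda$ vanishes at the vertices of that triangle, and then everywhere.
\end{proof}

\section{Annuli and collars}

\subsection{Definitions}

An \emph{annulus} $A$ in $\Delta$ consists of two triangles glued along two edges $e_1,e_2$, with $e_2$ following
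$e_1$ in both. The two remaining sides are loops. Flipping $e_1$ has the effect of a Dehn twist along $A$ which
takes $e_1$ to $e_2$. The handedness of this twist is the same for all annuli. Put
\begin{equation}\label{pq}
s_A=-p_A=\tfrac12(z_{e_1}+z_{e_2}),\qquad q_A=\tfrac12(z_{e_1}-z_{e_2}),\qquad\text{so that}\quad \ep(p_A,q_A)=1 .
\end{equation}
The orthogonal complement $R_A$ of this pair is spanned by the $z_f$ for edges $f$ outside $A$ and the vectors
$z_a+s_A$, where $a$ is a loop of $A$ which is an inner edge. By Lemma \ref{signs}(i), $R_A$ contains $s_\be$ unless $\be$ is a loop of $A$.

If $\be$ is a loop of $A$, we call $A$ a \emph{collar} at $\be$, and $e_1$ its \emph{tether}.\footnote{The word is
borrowed from \cite{HV}.} Then $s_A=s_\be$, and the other loop is an inner edge. Every arc from $m_\be$ to another
marked point is the tether of a unique collar, obtained by thickening the union of the arc and $\be$.

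\subsection{Collapsing a collar}\label{collapse}

A \emph{curve} will be a simple closed curve with a base point which is neither contractible nor parallel to the
boundary. Cutting along a curve $c$ gives a surface $\Sigma_c$ with two new circles $c_+,c_-$, marked at the base point.
A \emph{collar for $c$} is a collar at one of these whose tether ends on $\pa\Sigma$. Every curve has one.

Let $\Theta$ be a triangulation of $\Sigma_c$ containing a collar $A$ for $c$, say at $c_-$, with inner loop $a$.
Glue $c_+$ to $c_-$ and collapse $A$ onto $a$, the tether being one of the collapsed segments. The result is a
triangulation $\Theta/A$ of $\Sigma$. In it $c_+$ has become the edge $a$, and the edges which ended on $c_+$ have been
prolonged along the tether. Define $\iota_A:V_{\Theta/A}\to V_\Theta$ by
\begin{equation}\label{iota}
\iota_A z_a=z_a+s_{c_-}-s_{c_+},\qquad \iota_A z_f=z_f\quad(f\neq a).
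\end{equation}

\begin{lem}\label{iotalem}
The map $\iota_A$ is a symplectic isomorphism onto $R_A$. It preserves $s_\be$ for $\be\subset\pa\Sigma$, and it
commutes with the maps $\mu_\pm$ of flips outside $A$.
\end{lem}

\begin{proof}
The image is $R_A$ by the above description of that space. Given $u\in V_{\Theta/A}$, let $\tilde u$ be the
corresponding function on the edges of $\Theta$ other than $e_1,e_2,c_-$, so that $\tilde u(c_+)=\tilde u(a)=u(a)$.
On these edges
\[
\iota_Au=\tilde u-u(a)\,n_{c_+}.
\]
By \eqref{count} the second term affects neither \eqref{form} nor \eqref{rule} for an edge $e$ outside $A$.
Hence $\iota_A$ commutes with $\mu_\pm$ and preserves $\ep(u,z_e)$ for all $e\neq a$, which suffices for it to be symplectic.

If the tether ends at $m_\be$, then $s_\be\in V_{\Theta/A}$ equals $1$ on $a$ and $n_\be+n_{c_+}$ on the other inner edges.
Its image is therefore $s_\be\in V_\Theta$. For the other boundary circles there is nothing to check.
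\end{proof}

Collapses along two disjoint curves commute whenever they can be performed in both orders. So do the
maps \eqref{iota}, since each preserves the vectors $s$ occurring in the definition of the other.

\begin{lem}\label{twocollars}
Let $\Theta$ contain two collars for $c$, $A$ at $c_-$ and $A'$ at $c_+$. Then $\Theta/A=\Theta/A'$. This triangulation has an
annulus $B$ around $c$, and $\iota_A=\iota_{A'}$ on $R_B$.
\end{lem}

\begin{proof}
In both triangulations the edge $e_1$ of $B$ is the union of the two tethers, and $e_2$ is its image under the same twist.
The other edges are unaffected. If $a,a'$ are the inner loops of $A,A'$, both maps send $z_a+s_B$ to $z_a+s_{c_-}$ and
$z_{a'}+s_B$ to $z_{a'}+s_{c_+}$.
\end{proof}

Let us call $c$ \emph{regular} if every component of $\Sigma_c$ meets $\pa\Sigma$. There are then collars for $c$ on both sides.

\begin{lem}\label{tethers}
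Any two collars for a regular curve are joined by a chain of collars for that curve in which consecutive terms lie on opposite
sides and occur in a common triangulation.
\end{lem}

\begin{proof}
Two collars on opposite sides occur in a common triangulation if their tethers have disjoint interiors.
Given one or two disjoint tethers on one side, there is a tether on the other side disjoint from them: walk
towards $\pa\Sigma$, and on meeting one of the given tethers run alongside it to its end.

It remains to join two tethers $\alpha,\alpha'$ on the same side through successively disjoint ones. We use the surgery of \cite{Ha}.
If they cross, follow $\alpha$ up to the crossing which comes last on $\alpha'$, and continue along $\alpha'$. The new tether can be
pushed off $\alpha$ and has fewer crossings with $\alpha'$, so induction applies.
\end{proof}

\part{Quantization}

\section{Representations of the Ptolemy groupoid}

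\subsection{The flip operators}

Let $\CH_\Delta$ be the irreducible representation of the Weyl relations $[u,v]=\ep(u,v)/2\pi i$ for $u,v\in V_\Delta$.
We use the same letter for a vector and its self-adjoint operator. A symplectic isomorphism is implemented by a unitary, unique up
to a phase. For a flip let $\SM_\pm:\CH_\Delta\to\CH_{\Delta'}$ satisfy $\SM_\pm^{-1}u\,\SM_\pm=\mu_\pm u$.
Let $e_b$ be Faddeev's quantum dilogarithm (Appendix \ref{app}). By its inversion relation the phases can be matched so that
\begin{equation}\label{flip}
\SK_e\;:=\;\SM_+\,e_b(z_e)^{-1}\;=\;\SM_-\,e_b(-z_e).
\end{equation}
This is the flip operator of quantum Teichm\"uller theory in the Fock variables.\footnote{The overall sign of the $z_e$
is a convention. Ours is the one in which the formulae for the length operators in \cite[\S15]{T} hold.
For the use of both factorizations see \cite{KN}.} The following basic result comes from the pentagon identity for $e_b$.

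\begin{thm}[\cite{CF,Ka1}; see also \cite{FG,KN}]\label{ptolemy}
The product of the operators $\SK_e$ along a closed sequence of flips is a scalar.
\end{thm}

\subsection{Labelled boundary circles}

Let $X$ be a set of boundary circles, which we call \emph{labelled}. By Lemma \ref{signs}(iii) there is a Darboux basis of
$V_\Delta$ having the $s_\be$, $\be\in X$, among its position variables. It identifies $\CH_\Delta$ with a space
$L^2(\BR^X,\mathcal F)$. We write $\CH_\Delta(l)$ for the copy of $\mathcal F$ over $l\in\BR_+^X$.

A vector $u$ orthogonal to these $s_\be$ acts on each $\CH_\Delta(l)$. A symplectic map fixing these $s_\be$ is a product of
transvections along such vectors, and so it is implemented by a product of operators $e^{i\lambda u^2}$. It therefore acts fibrewise,
strongly continuously in $l$. In particular the family $\CH_\Delta(l)$ is independent of the basis, up to a phase
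which does not depend on $l$.

From now on all families of operators are strongly continuous in the labels, and
\[
\doteq\quad\text{denotes equality up to a phase independent of all labels.}
\]
For $\be\notin X$ let $\SG_\be=e^{2\pi is_\be^2}$, and let
\[
\CH^\be_\Delta(l)=\int^\oplus_{\BR_+}dt\;\CH_\Delta(l,t)
\]
be the subspace of $\CH_\Delta(l)$ on which $s_\be>0$.

We now modify the flip operators next to the labelled circles:
\begin{equation}\label{KX}
\SK_e^X=\begin{cases}\SM_\pm&\text{if $\pm x_\be(e)>0$ for some $\be\in X$,}\\ \SK_e&\text{otherwise.}\end{cases}
\end{equation}
By Lemma \ref{signs} this is well defined and intertwines the $s_\be$, $\be\in X$. Thus it acts on the fibres $\CH_\Delta(l)$.
Let $\SK^X$ denote the product of these operators along a sequence of flips.

\begin{propn}\label{limit}
\begin{itemize}
\item[(i)] For $\be\notin X$ and $\psi\in\CH_\Delta^\be(l)$ we have
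\begin{equation}\label{lim}
\lim_{n\to\infty}\SG_\be^{-n}\,\SK^X\,\SG_\be^n\,\psi=\SK^{X\cup\be}\psi .
\end{equation}
\item[(ii)] For a closed sequence of flips, $\SK^X\doteq1$.
\end{itemize}
\end{propn}

\begin{proof}
Strong limits of unitaries may be multiplied, so for (i) we may consider a single flip. If $\SK^X_e=\SK_e^{X\cup\be}$, this
operator intertwines $s_\be$ and there is nothing to prove. Otherwise $x_\be(e)=\pm1$ and
$\SK_e^X=\SM_\pm e_b(\pm z_e)^{\mp1}$. Here $\SM_\pm=\SK_e^{X\cup\be}$ intertwines $s_\be$, and
$[s_\be,\pm z_e]=1/2\pi i$ on $\CH_\Delta(l)$. The dilogarithm drops out in the limit by Lemma \ref{decay} of the Appendix.

Part (ii) follows from Theorem \ref{ptolemy} by induction on $X$. If $\SK^X$ is a constant, \eqref{lim} shows that $\SK^{X\cup\be}$ is
the same constant for almost every label of $\be$, and by continuity for every label.
\end{proof}

We use the operators $\SK^X$ to identify the spaces $\CH_\Delta(l)$ for the various $\Delta$ with a single space $\CH(\Sigma,X,l)$.
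Homeomorphisms act on these spaces, and disjoint unions correspond to tensor products, all up to phases independent of $l$.
We write $\CH(\Sigma)$ if $X=\emptyset$, and $\CH(\Sigma,l)$ if all boundary circles are labelled.

\section{Wave operators}

\subsection{The annulus}

On $L^2(\BR)$ let $s=-p$ be multiplication by the variable and $q=(2\pi i)^{-1}\pa_s$. Put
\[
\SG=e^{2\pi is^2},\qquad \ST_0=\SG\,e_b(p-q),\qquad \SL=2\cosh2\pi bp+e^{-2\pi bq}.
\]
We regard $L^2(\BR_+)$ as a subspace of $L^2(\BR)$.

\begin{thm}[Kashaev \cite{Ka2,Ka3}; see \cite{TF} for the analytic details of the expansion]\label{kashaev}
There is a unitary operator $\sd:L^2(\BR)\to L^2(\BR_+)$ with
\[
\sd\,\SL\,\sd^{-1}=2\cosh2\pi bs,\qquad \sd\,\ST_0\,\sd^{-1}=\SG .
\]
Its kernel $\sd(t,s)$ is the complex conjugate of
\[
\big(4\sinh(2\pi bt)\sinh(2\pi t/b)\big)^{1/2}\,e^{2\pi i(s-c_b)t}\,
\frac{e_b(t-s+c_b-i0)}{e_b(t+s-c_b+i0)},\qquad c_b=\tfrac i2(b+b^{-1}).
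\]
\end{thm}

All we need to know about the kernel is that it is continuous away from $s=\pm t$.

\begin{propn}\label{annulus}
After multiplying $\sd$ on the left by a function of modulus one, we have
$\SG^{-n}\sd\,\SG^n\psi\to\psi$ for all $\psi\in L^2(\BR_+)$.
\end{propn}

\begin{proof}
We use Cook's method \cite{RS}. By Lemma \ref{decay} the norms
\[
\|\ST_0^{-n-1}\SG^{n+1}\psi-\ST_0^{-n}\SG^n\psi\|=\|(e_b(p-q)-1)\SG^n\psi\|
\]
are summable for a dense set of $\psi\in L^2(\BR_+)$. Hence $\SG^{-n}\sd\,\SG^n=\sd\,\ST_0^{-n}\SG^n$ converges strongly on
$L^2(\BR_+)$ to an isometry $\mathsf Y$.

For disjoint compact intervals $I,J\subset\BR_+$ the operator $1_I\,\sd\,1_J$ has a bounded kernel and is therefore compact.
Since $\SG^n\to0$ weakly, $1_I\mathsf Y1_J=0$. So $\mathsf Y$ is multiplication by a function, which has modulus one.
Replace $\sd$ by $\mathsf Y^{-1}\sd$.
\end{proof}

We fix this normalization. For an annulus $A$ in $\Delta$ we write $\sd_A$ for $\sd$ acting on the pair $(p_A,q_A)$.

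\subsection{An arbitrary boundary circle}

Let $\be\notin X$. Let $f$ be the Dehn twist about $\be$ with the handedness produced by flipping a tether.
For any $\Delta$ let $\ST_\be$ be the operator $\SK^X:\CH_\Delta(l)\to\CH_{f\Delta}(l)$ followed by the identification
$\CH_{f\Delta}(l)\simeq\CH_\Delta(l)$ given by $f$. This is the action of $f^{-1}$ on $\CH(\Sigma,X,l)$.

\begin{defn}\label{wavedef}
A \emph{wave transform} at $\be$ is a family of unitary operators
$\Ga_\be:\CH_\Delta(l)\to\CH^\be_\Delta(l)$ such that, for a suitable choice of the constant phase of $\ST_\be$,
\[
\Ga_\be\ST_\be=\SG_\be\Ga_\be\qquad\text{and}\qquad
\SG_\be^{-n}\Ga_\be\SG_\be^n\psi\to\psi\quad\text{for all }\psi\in\CH_\Delta^\be(l).
\]
\end{defn}

\begin{propn}\label{wave}
\begin{itemize}
\item[(i)] There is at most one wave transform for given $\Delta$, and it satisfies
\begin{equation}\label{moller}
\Ga_\be^{-1}\psi=\lim_{n\to\infty}\ST_\be^{-n}\SG_\be^n\psi .
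\end{equation}
\item[(ii)] If it exists for one triangulation, it exists for all, and $\Ga_\be\SK^X=\SK^{X\cup\be}\Ga_\be$.
\item[(iii)] If $\Delta$ has a collar $A$ at $\be$, then $\Ga_\be=\sd_A$.
\end{itemize}
\end{propn}

\begin{proof}
(i) We have $\ST_\be^{-n}\SG_\be^n=\Ga_\be^{-1}\SG_\be^{-n}\Ga_\be\SG_\be^n$, which gives \eqref{moller}.
The limit can exist for only one choice of the phase of $\ST_\be$.

(ii) Given $\Ga_\be$ for $\Delta$ and a sequence of flips from $\Delta$ to $\Delta'$, put
$\Ga'=\SK^{X\cup\be}\Ga_\be(\SK^X)^{-1}$. The operator $\SK^X$ intertwines the Dehn twists, and $\SK^{X\cup\be}$
intertwines $\SG_\be$. So $\Ga'$ has the first property. By \eqref{lim},
\[
\SG_\be^{-n}\Ga'\SG_\be^n=\SK^{X\cup\be}\cdot\SG_\be^{-n}\Ga_\be\SG_\be^n\cdot\SG_\be^{-n}(\SK^X)^{-1}\SG_\be^n
\;\longrightarrow\;1
\]
strongly on $\CH^\be_{\Delta'}(l)$.

(iii) The flip of $e_1$ is represented by $\SM_-e_b(-z_{e_1})$, since no labelled circle is a side of $A$.
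After the identification by $f$, the map $\mu_-$ fixes $R_A$ and sends $(z_{e_1},z_{e_2})$ to $(z_{e_1}+2s_\be,z_{e_2}-2s_\be)$.
This is the transformation $u\mapsto\SG_\be^{-1}u\,\SG_\be$. As $-z_{e_1}=p_A-q_A$, we find that $\ST_\be$ is, up to a phase,
$\ST_0$ acting on $(p_A,q_A)$. Now apply Theorem \ref{kashaev} and Proposition \ref{annulus}.
\end{proof}

We thus have a canonical operator
\[
\Ga_\be:\ \CH(\Sigma,X,l)\longrightarrow\int^\oplus_{\BR_+}dt\;\CH(\Sigma,X\cup\be,l,t),
\]
so far whenever $\be$ is not the only boundary circle of its component. By uniqueness it is natural under homeomorphisms and
acts only on the tensor factor of that component.

\part{The modular functor}

\section{Cutting along a curve}

\subsection{Definition of the cutting operators}\label{cutdef}

Let $A$ be a collar for $c$, say at $c_-$, and let $\Theta$ contain $A$. Lemma \ref{iotalem} gives a factorization
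$\CH_\Theta=\CH_{\Theta/A}\otimes L^2(\BR)$, with $s_{c_-}$ acting on the second factor. Under it a flip outside $A$ satisfies
$\SK_e^{X\cup c_-}=\SK_e^X\otimes1$. Such flips connect all triangulations containing $A$. For every label $t'$ of $c_-$ we therefore get an isomorphism
\[
\iota_A:\ \CH(\Sigma,X,l)\longrightarrow\CH(\Sigma_c,X\cup c_-,l,t')
\]
which depends only on $A$.

Let $\be$ be an unlabelled boundary circle of $\Sigma_c$ which does not meet $A$. The twist about $\be$ preserves $A$.
Hence $\ST_\be$ and $\SG_\be$ act on the first factor. By \eqref{moller} we conclude:
\begin{quote}
$(*)$\quad $\Ga_\be$ does not depend on the label of $c_-$. If $\be\subset\pa\Sigma$, then $\Ga_\be\iota_A\doteq\iota_A\Ga_\be$.
\end{quote}
The flips outside $A$ are likewise independent of that label when further circles are labelled.

This applies to $\be=c_+$. In the composition $\Ga_{c_+}\iota_A$ we may thus set the label of $c_-$ equal to the label of $c_+$.
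The result is a unitary operator
\begin{equation}\label{Gc}
\Ga_{c,A}:\ \CH(\Sigma,X,l)\longrightarrow\int^\oplus_{\BR_+}dt\;\CH(\Sigma_c,X\cup c_+\cup c_-,l,t,t),
\end{equation}
defined as soon as $\Ga_{c_+}$ exists. In products of such operators, each factor is understood to act fibrewise on the output of the previous one.

\subsection{Regular curves}

\begin{propn}\label{regular}
\begin{itemize}
\item[(i)] For regular $c$ the operator $\Ga_c\doteq\Ga_{c,A}$ is independent of $A$.
\item[(ii)] The wave transform $\Ga_\be$ always exists. Up to a constant phase it commutes with the other wave transforms and with $\Ga_c$ for regular $c$.
\end{itemize}
\end{propn}

\begin{proof}
(i) Suppose that $\Theta$ contains collars $A,A'$ for $c$ on opposite sides. By Lemma \ref{twocollars} and
Proposition \ref{wave}(iii), both $\Ga_{c,A}$ and $\Ga_{c,A'}$ are given by $\sd_B$, where $B$ is the annulus around $c$.
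Lemma \ref{tethers} does the rest.

(ii) Let $\Phi$ be either $\Ga_c$ with $c$ regular, or $\Ga_\gamma$ for a circle $\gamma\neq\be$ which admits a collar.
In a suitable triangulation $\Phi=\sd_B$ for an annulus $B$, whether or not $\be$ is labelled. Since $s_\be\in R_B$, the operator $\Phi$
commutes with $s_\be$. Being independent of all choices, it also intertwines the twists $\ST_\be$ up to a constant phase.

Suppose that $\Ga_\be$ exists on the fibres of the target of $\Phi$. Then $\Phi^{-1}\Ga_\be\Phi$ has both properties in Definition
\ref{wavedef}, the second by dominated convergence. So it is the wave transform on the source, and $\Phi\Ga_\be\doteq\Ga_\be\Phi$.

If $\be$ is the only boundary circle of its component, that component contains a non-separating curve $c$. This curve is regular, and
$\be$ has a collar in $\Sigma_c$. Hence $\Ga_\be$ exists. Finally, if $\gamma$ admits no collar, then $\be$ and $\gamma$ lie in different
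components, and their wave transforms commute trivially.
\end{proof}

\subsection{Arbitrary curves}

The operator \eqref{Gc} is now defined for every curve. Let us temporarily call $c$ \emph{good} if, for all $X$ and up to constant phases,
$\Ga_{c,A}$ is independent of $A$ and commutes with the wave transforms. Regular curves are good.

\begin{lem}\label{commute}
Let $c,c'$ be disjoint non-isotopic curves, and $A$ a collar for $c$ disjoint from $c'$.
If $c'$ is good in $\Sigma$ and in $\Sigma_c$, then $\Ga_{c'}\Ga_{c,A}\doteq\Ga_{c,A}\Ga_{c'}$.
\end{lem}

\begin{proof}
Let $A$ be at $c_-$. In the complement of $A$ we can join $c'$ to a marked point of $\Sigma_c$ other than $m_{c_-}$.
This gives a collar $A'$ for $c'$, say at $c'_-$, and we may work in a triangulation containing $A$ and $A'$.
The operator $\Ga_{c'}$ is made of $\iota_{A'}$ and $\Ga_{c'_+}$. Both commute with $\iota_A$, the first by \S\ref{collapse} and the second by $(*)$.
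Moreover $\Ga_{c'}$ commutes with $\Ga_{c_+}$ by assumption. Thus
\[
\Ga_{c'}\,\Ga_{c_+}\,\iota_A\;\doteq\;\Ga_{c_+}\,\Ga_{c'}\,\iota_A\;\doteq\;\Ga_{c_+}\,\iota_A\,\Ga_{c'} .
\]
By $(*)$ none of these operators depends on the label of $c_-$, so we may set it equal to the label of $c_+$.
\end{proof}

\begin{thm}\label{cut}
For every curve $c$ the operator $\Ga_c\doteq\Ga_{c,A}$ is independent of $A$, and hence natural under homeomorphisms.
The operators $\Ga_c$ for disjoint non-isotopic curves and the wave transforms $\Ga_\be$ all commute with each other, up to phases independent of the labels.
\end{thm}

\begin{proof}
A curve $c$ which is not regular is the whole boundary of a subsurface $P$ of positive genus, and all collars for $c$ lie outside $P$.
Choose a non-separating curve $c'$ in $P$. It is regular in $\Sigma$ and in $\Sigma_c$, so Lemma \ref{commute} gives
\[
\Ga_{c,A}\doteq\Ga_{c'}^{-1}\,\Ga_{c,A}\,\Ga_{c'} .
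\]
On the right $c$ is a curve in $\Sigma_{c'}$, where it is regular. The right hand side is therefore independent of $A$ and commutes with the
wave transforms. So every curve is good.

Of two disjoint curves, at least one can be joined to $\pa\Sigma$ without crossing either. Lemma \ref{commute} now shows that their operators commute.
\end{proof}

\section{The length representation}

A \emph{marking} $\si$ consists of the following data, taken up to isotopy \cite[Definition 1]{T}:
\begin{itemize}
\item[(i)] a system $\CC_\si$ of curves cutting $\Sigma$ into trinions,
\item[(ii)] a graph whose intersection with each trinion is a tripod with one leg on each boundary circle,
\item[(iii)] one \emph{outgoing} circle in each trinion, the other two being \emph{incoming}.
\end{itemize}
The base points and marked points are placed off the graph.

\subsection{The trinion}\label{trinion}

Let $T$ be a marked trinion with incoming circles $c_1,c_2$, outgoing circle $c_3$, and marked points $m_1,m_2,m_3$.
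The arcs from $m_1$ and $m_2$ to $m_3$ which avoid the tripod are the tethers of two collars. Together with the remaining triangle these form a
triangulation $\Delta_T$.

Denote the variables of the edges $e_1,e_2$ and of the inner loop of the $i$-th collar by $u_i,v_i,a_i$. Number the incoming circles so that
the non-zero pairings are
\[
\ep(u_i,v_i)=2,\qquad \ep(v_i,a_i)=\ep(a_i,u_i)=1,\qquad \ep(a_2,a_1)=1 .
\]
Put $s_i=\frac12(u_i+v_i)$ and $y_i=a_i+s_i$. Then $p=-y_1$ and $q=y_2$ form a canonical pair orthogonal to both collars.
For $X=\{c_1,c_2\}$ this identifies $\CH_{\Delta_T}(t_1,t_2)$ with $L^2(\BR)$. On this space Teschner \cite[\S15.3]{T} introduces the operator
\begin{equation}\label{C}
\SC(t_1,t_2)=e^{-2\pi it_2q}\;\frac{s_b(t_1+p)}{s_b(t_1-p)}\;e_b(q-t_2)^{-1}.
\end{equation}

\begin{lem}\label{five}
The one-dimensional spaces $\CH(T,t_1,t_2,t_3)$ have a continuous trivialization in which $\Ga_{c_3}=\sd\,\SC(t_1,t_2)$.
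\end{lem}

\begin{proof}
Flip the edges $a_2,a_1,u_1,v_1,v_2$ in this order. The table lists the variables after each flip, pulled back to $V_{\Delta_T}$ by
\eqref{mu}, together with the dilogarithm prescribed by \eqref{KX}. We abbreviate $w=y_1+s_1$ and $w'=v_2+a_2+2y_1$.
\[
\begin{array}{c|c|cccccc}
\text{map}&\text{factor}&a_1&u_1&v_1&a_2&u_2&v_2\\ \hline
\mu_+&e_b(a_2)^{-1}&a_1&u_1&v_1&-a_2&u_2&v_2+a_2\\
\mu_+&e_b(a_1)^{-1}&-a_1&u_1&v_1+a_1&-a_2&u_2&v_2+a_2+a_1\\
\mu_-&1&u_1-a_1&-u_1&w&-a_2&u_2&v_2+a_2+a_1\\
\mu_+&e_b(w)^{-1}&u_1+2s_1&-u_1&-w&-a_2&u_2&w'\\
\mu_+&1&u_1+2s_1&-u_1&w'-w&-a_2&u_2+w'&-w'
\end{array}
\]
The five new edges join $m_2m_3$, $m_1m_2$, $m_1m_2$, $m_2m_2$ and $m_2m_2$ respectively. Only two inner edges still end at $m_3$,
and they belong to a collar $A$ at $c_3$. The table gives $z_{e_1}=u_2+w'=y_2+s_2+2y_1$ and $z_{e_2}=-a_2=s_2-y_2$. Hence
\[
\SK^X=\SM\,\mathsf E,\qquad \mathsf E=e_b(t_1-p)^{-1}\,e_b(-t_1-p)^{-1}\,e_b(q-t_2)^{-1},
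\]
where $\SM$ implements the linear part, and
\[
\SM^{-1}p_A\,\SM=p-t_2,\qquad \SM^{-1}q_A\,\SM=q-p .
\]
On the other hand \eqref{inv} turns \eqref{C} into $\SC\doteq\mathsf N\,\mathsf E$ with
$\mathsf N=e^{\pi it_1^2}e^{-2\pi it_2q}e^{\pi ip^2}$. This operator satisfies $\mathsf N^{-1}p\,\mathsf N=p-t_2$ and
$\mathsf N^{-1}q\,\mathsf N=q-p$.

So $\SM\mathsf N^{-1}$ identifies $(p,q)$ with $(p_A,q_A)$. Decomposed with respect to $s_A=s_{c_3}$, it trivializes the fibres over
$(t_1,t_2,t_3)$. In this trivialization $\Ga_{c_3}=\sd_A\SK^X$ is $\sd\,\SC$, after a constant phase has been absorbed.
\end{proof}

\subsection{General markings}

Let $\si$ be any marking and $l$ a labelling of all boundary circles. Apply the operators $\Ga_c$, $c\in\CC_\si$, and then the
trivializations of Lemma \ref{five}. This gives a unitary operator
\begin{equation}\label{D}
\SD(\si,l):\ \CH(\Sigma,l)\longrightarrow\CH(\si,l):=L^2(\BR_+^{\CC_\si}).
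\end{equation}
By Theorem \ref{cut} it is independent of the order of the cuts, up to a constant phase. It depends only on the isotopy class of $\si$,
because a homeomorphism isotopic to the identity fixes every triangulation.

Let us compare this with the construction in \cite[\S\S14--16]{T}, which applies to \emph{admissible} markings. These have no curve which is outgoing on
both sides, and cutting along the curves which are incoming on both sides leaves components of genus zero. Each such component is a tree of
trinions, rooted at an outgoing circle of $\pa\Sigma$.

The triangulation $\Delta_\si$ dual to the fat graph $\varphi_\si$ of \cite{T} arises from the triangulations $\Delta_T$ by collapsing one collar
at each curve. Annuli remain at the curves which are incoming on both sides and at the incoming boundary circles. The pairs \eqref{pq} of these annuli and the
pairs $(p,q)$ of the trinions correspond, under the maps \eqref{iota}, to the separated variables of \cite[\S14.2]{T}.

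Teschner's operator $\SD(\si)$ on $\CH_{\Delta_\si}$ first applies $\sd$ to each remaining annulus. It then runs through each tree from the leaves to the root, and applies
$\sd\,\SC(t_1,t_2)$ to the pair of each trinion. Here $t_1,t_2$ are the variables already attached to the incoming
circles.\footnote{In \cite{T} this is written as a product in which $t_1,t_2$ are functions of the incoming length operators.
Each factor is to act before the length operators it contains are brought to standard form.}

\begin{propn}\label{compare}
For admissible $\si$ we have
\[
\SD(\si)\;\doteq\;\Big(\int^\oplus dl\;\SD(\si,l)\Big)\prod_{\be\subset\pa\Sigma}\Ga_\be .
\]
\end{propn}

\begin{proof}
By Theorem \ref{cut} we may apply the operators on the right in the order just described. For a curve or circle surrounded by an annulus the operator is $\sd$,
by Propositions \ref{wave}(iii) and \ref{regular}(i).

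Next consider a trinion $T$ whose incoming circles have been labelled. If its outgoing circle lies in $\pa\Sigma$, Lemma \ref{five} gives
$\sd\,\SC(t_1,t_2)$. Otherwise that circle is the side $c_+$ of a curve $c$. The current triangulation is then $\Theta/A$, where $\Theta$ has $\Delta_T$ as a component and
$A$ is the collar of the next trinion. By \eqref{Gc} and Lemma \ref{five}, $\Ga_c$ is again $\sd\,\SC(t_1,t_2)$. It restores the collar $A$ with a label,
so the induction continues.
\end{proof}

\begin{rem}
The geodesic length corresponding to the label $t$ is $4\pi bt$. In \cite{T} the spectral measure of $\SL$ is used in place of $dt$, and the phase of $\sd$
is left open. Another choice multiplies all operators \eqref{D} by $\prod_c\chi(t_c)$ for a fixed function $\chi$, which does not affect the theorem below.
Nor would anything change if $e_2$ were used as the tether throughout.
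\end{rem}

\section{Realization of the modular groupoid}

\subsection{The generators}

The modular groupoid ${\rm M}(\Sigma)$ has the markings as objects. It is generated by the elementary moves $Z$, $B$, $F$, $S$ of
\cite[\S13.2]{T} and by renumberings of the trinions. The latter will act as the identity.

All we need to know about an elementary move $m:\si\to\tau$ is that it changes the marking only in a subsurface $\Sigma_m$, and that the restrictions $\si',\tau'$ to $\Sigma_m$
are admissible. This subsurface is a trinion, a four-holed sphere or a one-holed torus. We regard it as a component of the surface cut along the set $\CC_0$ of those
curves of $\si$ which are not interior to it.

In \cite[\S17.1]{T} the move is represented on $\Sigma_m$ by
\[
\SU'(m)=\SD(\tau')\,\SK\,\SD(\si')^{-1},
\]
where $\SK$ is the product of the operators \eqref{flip} along a path from $\Delta_{\si'}$ to $\Delta_{\tau'}$. We fix its phase once for each type of move.
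The wave transforms in Proposition \ref{compare} do not depend on the marking, so they cancel. Hence $\SU'(m)$ is the direct integral, over the boundary labels $l'$ of $\Sigma_m$, of the family
\begin{equation}\label{Uprime}
\SU'(m,l')\doteq\SD(\tau',l')\,\SD(\si',l')^{-1}.
\end{equation}
This family is strongly continuous, and so it is determined by $\SU'(m)$ for every $l'$.

The operator $\SU(m,l):\CH(\si,l)\to\CH(\tau,l)$ is then defined as
\begin{equation}\label{U}
\SU(m,l)=\int^\oplus_{\BR_+^{\CC_0}}dt\;\SU'\big(m,l'(l,t)\big),
\end{equation}
where $l'(l,t)$ is the labelling which $l$ and $t$ induce on $\pa\Sigma_m$. For a path $\pi$ of moves and their inverses let $\SU(\pi,l)$ be the corresponding product.

Following \cite[\S12.3]{T}, these operators are said to generate a \emph{tower of projective unitary representations} if the following conditions hold.
\begin{itemize}
\item[(a)] For a closed path $\pi$, the operator $\SU(\pi,l)$ is a scalar.
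\item[(b)] For disjoint unions, $\SU(\pi_1\sqcup\pi_2,l_1\sqcup l_2)=\SU(\pi_1,l_1)\otimes\SU(\pi_2,l_2)$.
\item[(c)] If $\hat\pi$ arises from $\pi$ by gluing two boundary circles, then
$\SU(\hat\pi,l)=\int^\oplus dt\;\SU(\pi,l,t,t)$.
\end{itemize}

\subsection{The main result}

\begin{thm}\label{main}
For every surface $\Sigma$, every elementary move $m:\si\to\tau$ and every labelling $l$ of the boundary,
\begin{equation}\label{local}
\SU(m,l)\;\doteq\;\SD(\tau,l)\,\SD(\si,l)^{-1}.
\end{equation}
The operators $\SU(m,l)$ generate a tower of projective unitary representations of the modular groupoids ${\rm M}(\Sigma)$, and the scalars in {\rm(a)} do not depend on $l$.
\end{thm}

\begin{proof}
By Theorem \ref{cut} we may compute both $\SD(\si,l)$ and $\SD(\tau,l)$ by cutting along $\CC_0$ first. Call the resulting operator $\Ga_0$. The cut surface consists of
$\Sigma_m$ and of trinions on which $\si$ and $\tau$ agree. Trivializing the spaces of these trinions, we have
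\[
\SD(\si,l)\doteq\Big(\int^\oplus dt\;\SD(\si',l'(l,t))\Big)\Ga_0,\qquad
\SD(\tau,l)\doteq\Big(\int^\oplus dt\;\SD(\tau',l'(l,t))\Big)\Ga_0 .
\]
Together with \eqref{Uprime} and \eqref{U} this proves \eqref{local}.

Along a closed path the right hand sides of \eqref{local} telescope, which gives (a) with a phase independent of $l$.
Properties (b) and (c) hold for each move by the definition \eqref{U}, and hence for all paths.
\end{proof}

\subsection{Concluding remarks}

For admissible $\si$ and $\tau$, formula \eqref{local} and Proposition \ref{compare} give
\[
\int^\oplus dl\;\SU(m,l)\;\doteq\;\SD(\tau)\,\SK\,\SD(\si)^{-1},
\]
where $\SK$ now belongs to a sequence of flips on all of $\Sigma$. So the two constructions of the generators in \cite[\S17.1]{T} agree up to a constant phase.
In particular the representation of the mapping class group defined by the tower is the one defined by the flips.

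The length operators come out as a by-product. One may define them as $\Ga_c^{-1}\,(2\cosh2\pi bt)\,\Ga_c$. They are self-adjoint by construction. By Theorem \ref{cut} they are
covariant under the mapping class group, and their spectral projections commute for disjoint curves.

Like the theorem of \cite{T}, Theorem \ref{main} leaves the values of the constant phases undetermined. For these we refer to \cite{TV}.

\appendix

\section{The function $e_b$ and a decay estimate}\label{app}

For real $z$ the quantum dilogarithm is defined by
\[
\log e_b(z)=\frac14\int_{\BR+i0}\frac{e^{-2izw}}{\sinh(bw)\sinh(w/b)}\,\frac{dw}w .
\]
It has modulus one. Together with its variant $s_b$ it satisfies \cite{Ka2}
\begin{equation}\label{inv}
e_b(z)e_b(-z)\doteq e^{\pi iz^2},\qquad s_b(z)\doteq e^{-\pi iz^2/2}e_b(z),\qquad s_b(z)s_b(-z)=1 .
\end{equation}
Moving the contour slightly upwards shows that $e_b(z)-1$ decays exponentially as $z\to-\infty$.

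\begin{lem}\label{decay}
Let $s,z$ be a Weyl pair with $[s,z]=1/2\pi i$, and let $\SG=e^{2\pi is^2}$. On the subspace $s>0$ the norms
$\|(e_b(z)^{\pm1}-1)\SG^n\psi\|$ tend to zero for all $\psi$, and they are summable for a dense set of $\psi$.
\end{lem}

\begin{proof}
The two signs give the same norm, and the first assertion follows from the second. By the Stone--von Neumann theorem we may take $\psi$ to be a
vector-valued function of $s$, with $z=-(2\pi i)^{-1}\pa_s$. Let $\psi$ be smooth with compact support in $(\delta,\infty)$, where $\delta>0$.
The component of $\SG^n\psi$ at $z=\zeta$ is
\[
\int ds\;e^{2\pi i(ns^2+\zeta s)}\,\psi(s).
\]
For $\zeta\geq-\delta n$ we have $2ns+\zeta\geq2\delta n+\zeta\geq\delta n$ on the support of $\psi$. Repeated integration by parts bounds the integral by
$O((2\delta n+\zeta)^{-k})$ for every $k$. So this range of $\zeta$ contributes less than any power of $1/n$ to the norm.
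For $\zeta<-\delta n$ the factor $e_b(\zeta)-1$ is exponentially small in $n$.
\end{proof}

\end{document}
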